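\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Gaussian Multiple and Random Access Channels:\\ An Elementary Third-Order Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the third-order achievability bound of Yavas, Kostina, and Effros (2021) for the $K$-transmitter Gaussian multiple access channel (MAC). The proof recovers the entire rate region, including the $\frac12\log n+O(1)$ term, and rests on two observations. First, a competing sum of codewords causes an error only if it points into the cone tangent to the decoding ball, so the distribution of its length is irrelevant. Second, the noise energy orthogonal to the transmitted codewords moves all $2^K-1$ decoding constraints in the same direction, so the scalar Berry--Esseen theorem suffices for the normal approximation. The same two lemmas also yield the third-order bound for the Gaussian random access channel (RAC), under a weaker condition on the first decoding time.
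\end{abstract}

\section{Introduction}
When several devices send short packets to one receiver, the capacity region overstates the rates that they can use. Finite-blocklength analysis measures the difference. We consider $K$ transmitters, additive Gaussian noise of variance 1, an average-error criterion, and a power constraint on every codeword. In the multiple access channel (MAC), all transmitters are active. In the random access channel (RAC), an unknown subset is active.

For one transmitter with power $P$, Tan and Tomamichel \cite{TT} analyze Shannon's spherical codes \cite{Shannon} and show that
\begin{equation}
\log M=nC(P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1) \label{eq:p2p}
\end{equation}
is achievable at blocklength $n$ and error probability $\epsilon$, where
\[
C(P)=\frac12\log(1+P),\qquad V(P)=\frac{P(P+2)}{2(1+P)^2}.
\]
This meets the converse of Polyanskiy \emph{et al.} \cite{PPV}.

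MolavianJazi and Laneman \cite{ML} and Scarlett \emph{et al.} \cite{SMG} obtain MAC analogues of the first two terms of \eqref{eq:p2p}. Yavas, Kostina, and Effros \cite{YKE} obtain the term $\frac12\log n+O(1)$ for any number of transmitters, and they show that a rateless code attains the corresponding expansion on the RAC.

More recently, Wang \emph{et al.} \cite{Wang} rederive the MAC and RAC bounds up to the second order while extending them to non-Gaussian noise. Bao \emph{et al.} \cite{Bao} study codewords drawn from a ball, under successive and joint nearest-neighbor decoding. Tan \cite{Tan1} proves that the second-order term of \cite{ML,SMG,YKE} is optimal at the corner points of the two-transmitter capacity region, and studies the sum-rate face in \cite{Tan2}. To our knowledge, the only existing proof of the third-order MAC and RAC bounds is the one in \cite{YKE}.

That proof overcomes two obstacles. The first is that a sum of spherical codewords has a random length, which complicates the pairwise error probability. The second is that the information densities are not sums of independent terms, while an $O(1)$ remainder calls for a normal approximation with error $O(n^{-1/2})$. We remove each obstacle with one elementary lemma. The MAC proof then quotes just two textbook theorems: the scalar Berry--Esseen theorem and the log-concavity of Gaussian distribution functions.

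Section~\ref{sec:not} sets the notation. Sections~\ref{sec:MAC} and \ref{sec:RAC} state the MAC and RAC results and compare the proofs with earlier work. Sections~\ref{sec:pMAC} and \ref{sec:pRAC} contain the proofs, and Section~\ref{sec:end} offers closing comments.

\section{Notation}\label{sec:not}
Vectors are bold, $[k]=\{1,\dots,k\}$, and $\vy^{[\ell]}$ consists of the first $\ell$ coordinates of $\vy$. Inequalities between vectors hold coordinate by coordinate, and $\one$ is the all-one vector. Logarithms are natural, and $\log^+t=\max\{0,\log t\}$. We write $Q$ for the standard Gaussian tail function and $\chi^2_d$ for a chi-squared variable with $d$ degrees of freedom.

The letter $S$ always denotes a nonempty set of transmitters. Given powers $P_i$, message set sizes $M_i$, inputs $\vX_i$, and noise $\vZ$, we put
\[
P_S=\sum_{i\in S}P_i,\qquad M_S=\prod_{i\in S}M_i,\qquad \vX_S=\sum_{i\in S}\vX_i,\qquad \vY_S=\vX_S+\vZ .
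\]
The constants $c_1,c_2,\dots$, the constants implied by $O(\cdot)$, and the meaning of ``sufficiently large'' depend only on the parameters fixed in the theorem at hand. They never depend on the message set sizes.

\section{A Third-Order Bound for the Gaussian MAC}\label{sec:MAC}
Over $n$ channel uses, the receiver observes $\vY=\vX_1+\dots+\vX_K+\vZ$, where $\vZ\sim\mathcal N(\mathbf 0,\mathsf I_n)$ is independent of the inputs.

\begin{definition}
An $(n,M_1,\dots,M_K,\epsilon,P_1,\dots,P_K)$-MAC code gives transmitter $i$ a list of $M_i$ codewords in $\R^n$, each of squared norm at most $nP_i$. When the messages are independent and uniform, its decoder recovers all of them from $\vY$ with probability at least $1-\epsilon$.
\end{definition}

Let $\mathbf C=(C(P_S))_S\in\R^{2^K-1}$, and let $\mathsf V$ be the dispersion matrix of \cite{YKE}, with entries
\begin{equation}
\mathsf V_{S_1,S_2}=\frac{P_{S_1}P_{S_2}+2P_{S_1\cap S_2}+(P_{S_1\cap S_2})^2-\sum_{i\in S_1\cap S_2}P_i^2}{2(1+P_{S_1})(1+P_{S_2})}, \label{eq:V}
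\end{equation}
where $P_\emptyset=0$. For $\vW\sim\mathcal N(\mathbf 0,\mathsf V)$, define
\[
\Psi(\vz)=\Pb[\vW\le\vz],\qquad Q_{\rm inv}(\mathsf V,\epsilon)=\{\vz\colon\Psi(\vz)\ge1-\epsilon\}.
\]

\begin{theorem}[Yavas \emph{et al.} {\cite[Ths.~2 and 3]{YKE}}]\label{thm:MAC}
Fix $K\ge1$, $P_1,\dots,P_K>0$, and $\epsilon\in(0,1)$. There is a constant $c$ such that, for all sufficiently large $n$, an $(n,M_1,\dots,M_K,\epsilon,P_1,\dots,P_K)$-MAC code exists whenever
\begin{equation}
(\log M_S)_S\in n\mathbf C-\sqrt n\,Q_{\rm inv}(\mathsf V,\epsilon)+\left(\tfrac12\log n-c\right)\one . \label{eq:MAC}
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof occupies Section~\ref{sec:pMAC}.
\end{IEEEproof}

The following remarks relate the proof to earlier work.
\begin{enumerate}
\item As in \cite{YKE}, we use spherical codewords, maximum likelihood decoding, and the random-coding union (RCU) bound of \cite{PPV} in its MAC form \cite{LE}. Only the evaluation of that bound changes.

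\item The pairwise error bound \cite[Lemma~6]{YKE} draws on density ratio bounds for sums of spherical vectors \cite{ML}, a conditional density estimate from \cite{TT}, and Bessel function inequalities \cite[Appendix~D]{YKE}. Lemma~\ref{lem:cone} replaces all three by the area of a spherical cap. Cap estimates go back to Shannon \cite{Shannon}, and the same geometry is familiar from Gaussian source coding \cite{Sakrison}. Angles also remove unknown amplitudes in the analysis of fading channels \cite{Yang}. The point here is that ignoring the length of the competing sum costs only $O(1)$ in \eqref{eq:MAC}.

\item The normal approximation in \cite{YKE} combines a multidimensional Berry--Esseen theorem with three total variation bounds \cite[Lemmas~4, 5, and 7]{YKE}, the last proved by induction on $K$. Lemma~\ref{lem:normal} needs only second moments and the scalar theorem. It treats every $K$ at once and does not require $\mathsf V$ to be invertible. Its proof adapts three known devices: Bartlett's Gram--Schmidt decomposition \cite{Bartlett}, the rewriting of the RCU bound as a tail probability (e.g., \cite{SMG2}), and the removal of a remainder by anti-concentration (e.g., \cite{CS,SZ}).
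\end{enumerate}

\section{A Third-Order Bound for the Gaussian RAC}\label{sec:RAC}
\subsection{System Model}
We adopt the model of \cite{YKE}. An unknown number $k\in\{0,\dots,K\}$ of transmitters are active. They hold independent uniform messages in $[M]$ and use the same codebook. The output $\vY$ is the sum of their codewords and standard Gaussian noise. At each of the times $n_0<n_1<\dots<n_K$, the receiver uses one feedback bit to say whether transmission stops.

\begin{definition}
An $(\{n_j,\epsilon_j\}_{j=0}^K,M,P)$-RAC code has $M$ codewords $\mathbf x\in\R^{n_K}$, each satisfying $\norm{\mathbf x^{[n_j]}}^2\le n_jP$ for all $j\in[K]$. At time $n_t$, the decoder examines $\vY^{[n_t]}$ and either continues or stops with a list of $t$ messages. The codebook and decoder may depend on randomness shared by all terminals. For each $k$, when $k$ transmitters are active, the decoder must stop at time $n_k$ and output the sent messages, in any order, with probability at least $1-\epsilon_k$.
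\end{definition}

\subsection{Achievability Result}
Define
\[
V_k=V(kP)+\frac{k(k-1)P^2}{2(1+kP)^2},\qquad a_0=\left(\log(1+P)-\frac P{1+P}\right)^{-1}.
\]

\begin{theorem}[cf.\ {\cite[Th.~4]{YKE}}]\label{thm:RAC}
Fix $K\ge1$, $P>0$, $\epsilon_0,\dots,\epsilon_K\in(0,1)$, and $a>a_0$. There is a constant $c\ge0$ such that, for all sufficiently large $n_1$, an $(\{n_j,\epsilon_j\}_{j=0}^K,M,P)$-RAC code exists whenever $n_0\ge a\log n_1$ and
\begin{equation}
k\log M\le n_kC(kP)-\sqrt{n_kV_k}\,Q^{-1}(\epsilon_k)+\tfrac12\log n_k-c\qquad\text{for all }k\in[K]. \label{eq:RAC}
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof occupies Section~\ref{sec:pRAC}.
\end{IEEEproof}

Two remarks compare this statement with that of \cite{YKE}.
\begin{enumerate}
\item The condition in \cite{YKE} is $n_0\ge\frac{4(1+P^2)}{P^2}\log n_1+o(\log n_1)$. With $u=P/(1+P)$, we have $1/a_0=-\log(1-u)-u>u^2/2$. Hence $a_0<2(1+P)^2/P^2\le4(1+P^2)/P^2$, and Theorem~\ref{thm:RAC} implies \cite[Th.~4]{YKE}.
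\item The concatenated spherical codewords and the use of received energy to estimate $k$ come from \cite{YKE}. We modify the decoding metric on one block so that Lemma~\ref{lem:cone} applies directly.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:MAC}}\label{sec:pMAC}
\subsection{Supporting Lemmas}
We quote two classical facts. The Berry--Esseen theorem \cite[Ch.~XVI.5]{Feller} gives
\begin{equation}
\sup_{t\in\R}\left|\Pb\big[\chi^2_d>d+t\sqrt{2d}\big]-Q(t)\right|=O(d^{-1/2}). \label{eq:BE}
\end{equation}
In particular, $\chi^2_d$ falls in any given interval of length $\lambda$ with probability $O((1+\lambda)/\sqrt d)$. Next, Gaussian measures, degenerate or not, are log-concave \cite{Prekopa}, so
\begin{equation}
\Psi((1-\theta)\vz_0+\theta\vz_1)\ge\Psi(\vz_0)^{1-\theta}\,\Psi(\vz_1)^\theta,\qquad 0<\theta<1. \label{eq:LC}
\end{equation}

The first lemma supplies the factor $n^{-1/2}$ that produces the third-order term.

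\begin{lemma}\label{lem:cone}
Let $n\ge2$, and let $\bar\vX\in\R^n$ have a rotation-invariant distribution. For every $\vy\neq\mathbf 0$ and $\rho\in[0,1)$,
\[
\Pb\big[\norm{\vy-\bar\vX}\le\rho\norm{\vy}\big]\le\frac{\rho^{n-1}}{\sqrt{n(1-\rho^2)}}.
\]
\end{lemma}
\begin{IEEEproof}
Every point of the ball with center $\vy$ and radius $\rho\norm\vy$ is nonzero and makes an angle of at most $\arcsin\rho$ with $\vy$. Given $\bar\vX\ne\mathbf 0$, the direction of $\bar\vX$ is uniform. The probability is therefore at most the fraction of the unit sphere covered by a cap of half-angle $\arcsin\rho$.

This cap is the graph of $\mathbf u\mapsto\sqrt{1-\norm{\mathbf u}^2}$ over a ball of radius $\rho$ in $\R^{n-1}$, with area element $(1-\norm{\mathbf u}^2)^{-1/2}\le(1-\rho^2)^{-1/2}$. Let $v_n=\pi^{n/2}/\Gamma(\frac n2+1)$ be the volume of the unit ball. The cap has area at most $v_{n-1}\rho^{n-1}/\sqrt{1-\rho^2}$, and the sphere has area $nv_n$. Finally, $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ gives $v_{n-1}/v_n\le\sqrt{(n+1)/(2\pi)}\le\sqrt n$.
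\end{IEEEproof}

For the second lemma, let $n>K$, and let $\vG_1,\dots,\vG_K,\vZ$ be independent $\mathcal N(\mathbf 0,\mathsf I_n)$ vectors. Set $\vX_i=\sqrt{P_i}\,\vU_i$, where $\vU_i$ is a function of $\vG_i$ satisfying
\begin{equation}
\E[\vU_i\vU_i^T]=\mathsf I_n,\qquad \E\norm{\vU_i-\vG_i}^2\le2K. \label{eq:U}
\end{equation}
The spherical choice $\vU_i=\sqrt n\,\vG_i/\norm{\vG_i}$ qualifies, because
\begin{equation}
\E(\norm{\vG_i}-\sqrt n)^2\le\tfrac1n\E(\norm{\vG_i}^2-n)^2=2. \label{eq:two}
\end{equation}
Define
\begin{equation}
L_S=\sum_{i,j\in S,\ i<j}\ip{\vX_i}{\vX_j}+\ip{\vX_S}{\vZ},\qquad
\xi_S=\frac{P_S(\norm\vZ^2-n)-2L_S}{2(1+P_S)}. \label{eq:xi}
\end{equation}
Let $\mathcal H\subset\R^n$ be a subspace that is determined by the $\vG_i$, contains every $\vG_i$ and $\vX_i$, and has a nonrandom codimension $d\ge n/(2K)$. For the MAC, $\mathcal H$ is simply the span of the transmitted codewords. Let $\mathcal G$ denote the collection consisting of $\vG_1,\dots,\vG_K$ and the projection of $\vZ$ onto $\mathcal H$.

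\begin{lemma}\label{lem:normal}
If $\Delta\ge0$ is a function of $\mathcal G$, then, uniformly in $\vz\in\R^{2^K-1}$,
\begin{equation}
\E\min\Big\{1,\ \exp\Big(\Delta+\max_S(\xi_S-\sqrt n\,z_S)\Big)\Big\}\le1-\Psi(\vz)+O\left(\frac{1+\E\Delta}{\sqrt n}\right). \label{eq:normal}
\end{equation}
\end{lemma}
\begin{IEEEproof}
\textbf{Step 1:} We couple the inner products to independent Gaussians. Put $\vU_{K+1}=\vG_{K+1}=\vZ$ and $P_{K+1}=1$. Let $\ve_1,\dots,\ve_K$ be the Gram--Schmidt orthonormalization of $\vG_1,\dots,\vG_K$, and set
\[
N_{ij}=\ip{\ve_i}{\vG_j},\qquad 1\le i<j\le K+1.
\]
Given $\vG_1,\dots,\vG_{j-1}$, the variables $(N_{ij})_{i<j}$ are i.i.d.\ $\mathcal N(0,1)$. Hence all the $N_{ij}$ are i.i.d.\ $\mathcal N(0,1)$.

For $i\le K$, we have $\vG_i=\sum_{l<i}N_{li}\ve_l+R_i\ve_i$, where $R_i\ge0$ and $R_i^2\sim\chi^2_{n-i+1}$. Thus
\[
\E\norm{\vG_i-\sqrt n\,\ve_i}^2\le i-1+\tfrac1n\E(R_i^2-n)^2=O(1),
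\]
and \eqref{eq:U} gives $\E\norm{\vU_i-\sqrt n\,\ve_i}^2=O(1)$. Now write
\begin{equation}
\ip{\vU_i}{\vU_j}-\sqrt n\,N_{ij}=\ip{\vU_i-\sqrt n\,\ve_i}{\vU_j}+\ip{\sqrt n\,\ve_i}{\vU_j-\vG_j}. \label{eq:couple}
\end{equation}
Each term on the right pairs two independent vectors. Both $\vU_j$ and the uniformly directed vector $\sqrt n\,\ve_i$ have second-moment matrix $\mathsf I_n$. The two terms therefore have mean squares $\E\norm{\vU_i-\sqrt n\,\ve_i}^2$ and $\E\norm{\vU_j-\vG_j}^2$, which are $O(1)$.

Let $\omega\sim\chi_K^2$ be independent of everything else, and define
\[
\chi=\norm\vZ^2-\sum_{i=1}^KN_{i,K+1}^2+\omega .
\]
Given $\vG_1,\dots,\vG_K$, this replaces $K$ orthonormal coordinates of $\vZ$ by fresh ones. So $\chi\sim\chi^2_n$, and $\chi$ is independent of the family $(N_{ij})$. Set
\[
\xi_S^*=\frac{P_S(\chi-n)-2\sqrt n\,N_S}{2(1+P_S)},\qquad
N_S=\sum_{i,j\in S\cup\{K+1\},\ i<j}\sqrt{P_iP_j}\,N_{ij},
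\]
and $\Delta^*=\max_S|\xi_S-\xi_S^*|$. The term $\norm\vZ^2$ cancels in $\xi_S-\xi^*_S$, so $\Delta^*$ is a function of $(\mathcal G,\omega)$. By \eqref{eq:couple} and $\E|\chi-\norm\vZ^2|\le2K$, we have $\E\Delta^*=O(1)$.

\textbf{Step 2:} We remove the remainders. Let $F=\max_S(\xi^*_S-\sqrt n\,z_S)$, let $E$ be an independent exponential variable of mean 1, and put $\Lambda=\Delta+\Delta^*+E$. Since $\min\{1,e^t\}=\Pb[t+E>0]$, the left side of \eqref{eq:normal} is at most
\begin{equation}
\Pb[F+\Lambda>0]=\Pb[F>0]+\Pb[-\Lambda<F\le0]. \label{eq:split}
\end{equation}
Condition on $(\mathcal G,\omega,E)$. This fixes $\Lambda$ and every $N_S$. The variable $\chi$ becomes a constant plus the energy of $\vZ$ in $\mathcal H^\perp$, which is distributed as $\chi^2_d$. Moreover, $F$ is a maximum of affine functions of $\chi$ with fixed positive slopes $P_S/(2(1+P_S))$. The event $-\Lambda<F\le0$ thus confines a $\chi^2_d$ variable to an interval of length $O(\Lambda)$. Applying \eqref{eq:BE} and averaging, we bound the last term of \eqref{eq:split} by $O((1+\E\Delta)/\sqrt n)$.

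\textbf{Step 3:} We evaluate $\Pb[F>0]$. Given the $N_{ij}$, the event $F>0$ says that $\chi$ exceeds a threshold. By \eqref{eq:BE}, replacing $\chi$ by $n+\sqrt{2n}\,N_0$, with an independent $N_0\sim\mathcal N(0,1)$, changes its probability by $O(n^{-1/2})$. The replacement turns $\xi_S^*/\sqrt n$ into
\[
W_S=\frac{P_SN_0/\sqrt2-N_S}{1+P_S}.
\]
These variables are centered and jointly Gaussian. Since $\E[N_{S_1}N_{S_2}]=P_{S_1\cap S_2}+\sum_{i,j\in S_1\cap S_2,\ i<j}P_iP_j$, their covariance matrix is \eqref{eq:V}. Therefore $\Pb[F>0]=1-\Psi(\vz)+O(n^{-1/2})$.
\end{IEEEproof}

\subsection{Encoding and Decoding}
Draw all codewords independently, those of transmitter $i$ uniformly on the sphere of radius $\sqrt{nP_i}$. The transmitted codewords can then be written as $\vX_i=\sqrt{nP_i}\,\vG_i/\norm{\vG_i}$. The decoder selects the tuple of codewords whose sum is closest to $\vY$, and ties count as errors.

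At most $M_S$ message tuples differ from the sent tuple in exactly the positions $S$. Given the transmitted codewords and the noise, each of them is at least as close to $\vY$ as the sent tuple with probability
\[
\pi_S=\Pb\big[\norm{\vY_S-\bar\vX_S}\le\norm\vZ\ \big|\ \vX_1,\dots,\vX_K,\vZ\big],
\]
where $\bar\vX_S$ is an independent copy of $\vX_S$. The union bound shows that the ensemble error probability $\bar\epsilon$ obeys the RCU bound
\begin{equation}
\bar\epsilon\le\E\min\Big\{1,\sum_SM_S\pi_S\Big\}. \label{eq:RCU}
\end{equation}

\subsection{Evaluating the RCU Bound}
Put $T=\norm\vZ^2/n$, $A_S=2L_S/(nP_S)$, and $\rho_S=\norm\vZ/\norm{\vY_S}$. Expanding the square gives
\begin{equation}
\norm{\vY_S}^2=\norm\vZ^2+nP_S+2L_S,\qquad\text{so}\qquad \rho_S^{-2}=1+P_S\frac{1+A_S}{T}. \label{eq:rho}
\end{equation}
Each inner product in $L_S$ has mean square $O(n)$, so $\E A_S^2=O(1/n)$. Also $\E(T-1)^2=2/n$. By Chebyshev's inequality, the typical event
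\begin{equation}
\mathcal E=\big\{|T-1|\le\tfrac12\text{ and }|A_S|\le\tfrac12\text{ for all }S\big\} \label{eq:typ}
\end{equation}
has probability $1-O(1/n)$. On $\mathcal E$, we have $\rho_S^{-2}\in[1+P_S/3,\,1+3P_S]$. Since $\bar\vX_S$ is rotation-invariant, Lemma~\ref{lem:cone} yields
\begin{equation}
\pi_S\le c_1\,\rho_S^{\,n}/\sqrt n\qquad\text{on }\mathcal E. \label{eq:pi}
\end{equation}

Concavity of the logarithm gives $\log\frac{1+Pt}{1+P}\ge\frac P{1+P}\log t$ for $t>0$. We apply this with $t=(1+A_S)/T$, and then use $\log T\le T-1$ and $\log(1+x)\ge x-x^2$ for $x\ge-\frac12$. On $\mathcal E$, the result is
\begin{equation}
-n\log\rho_S\ \ge\ nC(P_S)+\frac{nP_S}{2(1+P_S)}\big(A_S-A_S^2-(T-1)\big)\ \ge\ nC(P_S)-\xi_S-\frac n2A_S^2. \label{eq:lin}
\end{equation}
The remainder $\frac n2A_S^2$ involves the noise only through its inner products with the transmitted codewords, as Lemma~\ref{lem:normal} requires. Define
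\begin{equation}
z_S=\frac{nC(P_S)+\frac12\log n-\log M_S}{\sqrt n}. \label{eq:z}
\end{equation}
By \eqref{eq:pi} and \eqref{eq:lin}, there is a constant $c_2\ge0$ such that, on $\mathcal E$,
\begin{equation}
\sum_SM_S\pi_S\le\exp\Big(\Delta+\max_S(\xi_S-\sqrt n\,z_S)\Big) \label{eq:sum}
\end{equation}
with $\Delta=c_2+\frac n2\sum_SA_S^2$. Since $\E\Delta=O(1)$, inequality \eqref{eq:RCU} and Lemma~\ref{lem:normal} with $\mathcal H=\mathrm{span}(\vX_1,\dots,\vX_K)$ give
\begin{equation}
\bar\epsilon\le1-\Psi(\vz)+c_3/\sqrt n . \label{eq:main}
\end{equation}

\subsection{Completion of the Proof}
Condition \eqref{eq:MAC} says that $\vz=\vz_0+(c/\sqrt n)\one$ for some $\vz_0$ with $\Psi(\vz_0)\ge1-\epsilon$. Fix $b>0$ such that the event $\{\max_S|W_S|\le b\}$ has probability greater than $\max\{\epsilon,1-\epsilon/2\}$. This event must intersect $\{\vW\le\vz_0\}$, so $\vz_0\ge-b\one$, and therefore $\Psi(\vz_0+2b\one)\ge1-\epsilon/2$. For $c>0$ and large $n$, we may use \eqref{eq:LC} with $\theta=c/(2b\sqrt n)$ to obtain
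\[
\Psi(\vz)\ge(1-\epsilon)\left(\frac{1-\epsilon/2}{1-\epsilon}\right)^{\theta}\ge1-\epsilon+\frac{c\,(1-\epsilon)}{2b\sqrt n}\log\frac{1-\epsilon/2}{1-\epsilon}.
\]
Choose $c$, independently of $\vz_0$, so that the last term is at least $c_3/\sqrt n$. Then \eqref{eq:main} gives $\bar\epsilon\le\epsilon$. Some realization of the codebooks thus has error probability at most $\epsilon$, and every realization meets the power constraints. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:RAC}}\label{sec:pRAC}
Let $M_0=2K^2/\min_k\epsilon_k$. If $M<M_0$, then $M\le n_0$ for large $n_1$. In that case, encode message $w$ as a single pulse of height $\sqrt{n_1P}$ at time $w$. With probability tending to 1, rounding $Y_w/\sqrt{n_1P}$ for $w\in[M]$ reveals how many transmitters sent each message, which proves the theorem. From now on, $M\ge M_0$.

\subsection{Encoding and Decoding}
\textbf{Encoding:} Split $[n_K]$ into $K$ consecutive blocks ending at $n_1,\dots,n_K$. From a vector $\vG\sim\mathcal N(\mathbf 0,\mathsf I_{n_K})$, form $\vU$ by rescaling each block so that its squared norm equals its length. The codebook consists of $M$ independent copies of $\sqrt P\,\vU$ and serves as the shared randomness. All power constraints hold with equality.

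\textbf{Stopping:} Let $\ell=\lceil a\log n_1\rceil\le n_0$. Since $a>a_0$, we can fix $\eta>0$ so small that $v=(1+2\eta)^2/(1+P)$ satisfies $v<1$ and $v-1-\log v\ge1/a$. The decoder stops at time $n_0$ if $\norm{\vY^{[\ell]}}\le(1+\eta)\sqrt\ell$. Otherwise it stops at time $n_t$, where $t\in[K]$ is chosen to make $1+tP$ closest to $\norm{\vY^{[n_1]}}^2/n_1$.

\textbf{Decoding:} To decode at time $n=n_k$, take a longest of the first $k$ blocks, and call its length $m$. Then $m\ge n/k$. A prime denotes restriction to this block, and a double prime denotes restriction to the other $n-m$ coordinates of $[n]$. Let $\phi$ be the standard Gaussian density on $\R^{n-m}$, with all densities read as 1 if $m=n$. For each set of $k$ distinct messages, the decoder subtracts their codewords from the output to get a residual $\mathbf r\in\R^n$. It outputs a set that maximizes the score
\[
\sigma(\mathbf r)=\frac{\phi(\mathbf r'')}{\norm{\mathbf r'}^{m-1}}\;1\big\{\norm{\mathbf r'}^2\le m(1+P/8)\big\}.
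\]

\subsection{Error Analysis}
If no transmitter is active, the error probability tends to 0 by the law of large numbers. Suppose that $k\ge1$ transmitters are active. Two of their messages coincide with probability at most $K^2/M$. We condition on distinct messages, so the transmitted codewords $\vX_i=\sqrt P\,\vU_i$ come from independent Gaussian vectors $\vG_i$.

\textbf{Step 1:} We bound the probability of stopping at a wrong time. Let $\mathbf B=\sqrt P\sum_{i\le k}(\vU_i-\vG_i)^{[\ell]}$. The summands are independent and centered, and the coordinates in the first block are exchangeable. So \eqref{eq:two} gives $\E\norm{\mathbf B}^2\le2kP\ell/n_1$. Also, $\vY^{[\ell]}-\mathbf B\sim\mathcal N(\mathbf 0,(1+kP)\mathsf I_\ell)$. By the Markov and Chernoff bounds, the probability of stopping at $n_0$ is at most
\[
\Pb\big[\norm{\mathbf B}>\eta\sqrt\ell\big]+\Pb[\chi^2_\ell\le v\ell]\le\frac{2kP}{\eta^2n_1}+e^{-\ell(v-1-\log v)/2}=O(n_1^{-1/2}).
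\]
By the expansion in \eqref{eq:rho}, $\norm{\vY^{[n_1]}}^2/n_1$ has mean $1+kP$ and variance $O(1/n_1)$. Hence $\Pb[t\ne k]=O(1/n_1)$.

\textbf{Step 2:} We bound the pairwise error probabilities. Truncate all vectors to length $n=n_k$. Let $\mathcal E'$ be the event \eqref{eq:typ} for the primed block, intersected with $\{|T'-1|\le P/8\}$. Its probability is $1-O(1/n)$. On $\mathcal E'$, the true residual $\vZ$ has positive score, and $\norm{\vY_S'}^2\ge m(1+3P/8)$ by \eqref{eq:rho}.

For $S\subseteq[k]$, at most $M_S=M^{|S|}$ candidate sets replace exactly the messages of the transmitters in $S$. Each has a residual of the form $\vY_S-\bar\vX_S$, with $\bar\vX_S$ an independent copy of $\vX_S$. On $\mathcal E'$, it scores at least $\sigma(\vZ)$ only if
\[
\norm{\vY'_S-\bar\vX'_S}\le\min\left\{\sqrt{m(1+P/8)},\ \norm{\vZ'}\left(\frac{\phi(\vY''_S-\bar\vX''_S)}{\phi(\vZ'')}\right)^{1/(m-1)}\right\}.
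\]
Let $\pi_S$ be the probability of this event given the transmitted codewords and the noise. The vector $\bar\vX'_S$ is rotation-invariant and independent of $\bar\vX''_S$, so we may apply Lemma~\ref{lem:cone} given $\bar\vX_S''$. The first entry of the minimum keeps $\rho$ away from 1, and the second bounds $\rho^{m-1}$. We then average over $\bar\vX_S''$ and use the facts that $m\ge n/k$ and that $\rho_S'$ is bounded away from 0. This gives
\begin{equation}
\pi_S\le\frac{c_4}{\sqrt n}\,(\rho_S')^m\,\frac{p_S(\vY_S'')}{\phi(\vZ'')}\qquad\text{on }\mathcal E', \label{eq:piRAC}
\end{equation}
where $p_S(\vy)=\E\,\phi(\vy-\bar\vX_S'')$ is the density of $\vY_S''$.

\textbf{Step 3:} We apply Lemma~\ref{lem:normal}. Let $q_S$ be the $\mathcal N(\mathbf 0,(1+P_S)\mathsf I_{n-m})$ density. Evaluating \eqref{eq:xi} on the two sets of coordinates splits $\xi_S$ as $\xi'_S+\xi''_S$, and the expansion in \eqref{eq:rho} shows that
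\[
q_S(\vY''_S)/\phi(\vZ'')=\exp\big(-(n-m)C(P_S)+\xi_S''\big).
\]
Combine this identity with \eqref{eq:piRAC} and with \eqref{eq:lin} for the primed block. We find that \eqref{eq:sum} holds on $\mathcal E'$, with $\vz$ as in \eqref{eq:z} and
\[
\Delta=c_5+\sum_S\left(\frac m2(A_S')^2+\log^+\frac{p_S(\vY''_S)}{q_S(\vY''_S)}\right).
\]

To bound $\E\Delta$, we use a standard coupling argument (cf.\ \cite[Remark~5]{PW}). The densities $p_S$ and $q_S$ are mixtures of unit-covariance Gaussians, centered at $\vX''_S$ and $\sqrt P\sum_{i\in S}\vG''_i$, respectively. Convexity of relative entropy and \eqref{eq:two} give
\[
D(p_S\|q_S)\le\frac P2\,\E\Big\lVert\sum_{i\in S}(\vU''_i-\vG''_i)\Big\rVert^2\le k^2P.
\]
Since $\log^+x\le\log x+1/x$, the $\log^+$ term has mean at most $k^2P+1$. Thus $\E\Delta=O(1)$.

Let $\mathcal H$ consist of the vectors in $\R^n$ whose primed part lies in $\mathrm{span}(\vG'_1,\dots,\vG'_k)$. It contains every $\vG_i$ and $\vX_i$, and its codimension is $m-k\ge n/(2k)$ for large $n$. With this choice, $\Delta$ is a function of $\mathcal G$. Condition \eqref{eq:U}, with $k$ in place of $K$, follows from blockwise symmetry and \eqref{eq:two}. The union bound and Lemma~\ref{lem:normal} now show that some wrong set scores at least $\sigma(\vZ)$ with probability at most $1-\Psi(\vz)+O(n^{-1/2})$, where $\Psi$ refers to $k$ transmitters of power $P$.

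\textbf{Step 4:} We collect the terms. For $S\ne[k]$, strict concavity gives $C(|S|P)>\frac{|S|}kC(kP)$. By \eqref{eq:RAC}, $z_S$ is then at least a positive constant times $\sqrt n$, so $\Pb[W_S>z_S]=O(1/n)$. The variance of $W_{[k]}$ is $V_k$. The total error probability with $k$ active transmitters is therefore at most
\begin{equation}
Q\left(\frac{z_{[k]}}{\sqrt{V_k}}\right)+\frac{K^2}M+\frac{c_6}{\sqrt{n_1}}, \label{eq:total}
\end{equation}
where $c_6$ does not depend on $c\ge0$.

If $k\log M\le n_kC(kP)/2$, then $z_{[k]}\ge\sqrt{n_1}\,C(P)/2$, and \eqref{eq:total} is at most $\epsilon_k/2+o(1)$.

Otherwise, $M$ is exponentially large in $n_1$, so $K^2/M\le1/\sqrt{n_1}$. The case $k=1$ of \eqref{eq:RAC} gives $\log M\le2n_1C(P)$ for large $n_1$, and hence $n_k<2k\log M/C(kP)\le4Kn_1$. By \eqref{eq:RAC},
\[
\frac{z_{[k]}}{\sqrt{V_k}}\ge Q^{-1}(\epsilon_k)+\frac c{\sqrt{4KV_kn_1}}.
\]
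Because $Q$ has a strictly negative derivative at $Q^{-1}(\epsilon_k)$, a large enough $c$ makes \eqref{eq:total} at most $\epsilon_k$ for every $k\in[K]$ and all sufficiently large $n_1$. \hfill\IEEEQED

\section{Concluding Remarks}\label{sec:end}
The third-order bounds of \cite{YKE} follow from a cap estimate and a one-dimensional normal approximation. The cap estimate accounts for the term $\frac12\log n$ and uses only the rotation invariance of the competing sum. The normal approximation tolerates any remainder of bounded mean that does not involve the noise in $\mathcal H^\perp$, which is why moment bounds can replace pointwise density estimates. We have not optimized the constant $c$, and the argument does not address whether the third-order term is optimal for $K\ge2$.

\end{document}
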